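\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Sing}{Sing}
\newenvironment{stmt}[1]{\medbreak\noindent\textbf{#1}\enspace\itshape}{\par\medbreak}

\title{Enumerating nodal curves on surfaces in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
On a smooth projective surface, let $\cL$ be the product of a spanned sheaf and the $m$th power of a very ample sheaf. We enumerate the $r$-nodal curves in $|\cL|$ for $m>r/2$, assuming $m\ge3$ and the surface is not a plane. The best previous bound was $m\ge r$. The number is given by the node polynomial, less a correction for each line of self-intersection at most $-2$. The corrections come from two explicit universal power series.

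The range is optimal. For $m=r/2$, the number differs on two surfaces in $\PP^3$ of the same degree, both with Picard number 1.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a smooth irreducible complex projective surface, and $|\cL|$ a complete linear system of dimension $n$ on it. Call a curve, possibly reducible, \emph{$r$-nodal} if its only singularities are $r$ nodes. Among the $r$-nodal members of $|\cL|$ through $n-r$ general points, let $N_r$ be the number of those that are isolated. How little ampleness does it take for $N_r$ to be given by a universal formula?

Kleiman and Piene \cite[Thm.~(1.1)]{KP} measured the ampleness by writing
$$\cL=\cM^{\otimes m}\otimes\cN\quad\text{with $\cM$ very ample and $\cN$ spanned.}$$
For $r\le8$ and $m\ge3r$, they proved that $N_r$ is a polynomial $T_r(\cL)$, their $P_r/r!$, in the numbers $\cL^2$, $\cL\cdot K_S$, $K_S^2$, $c_2(S)$. G\"ottsche \cite{Go} conjectured that such a polynomial exists for every $r$, and Tzeng \cite{Tz} proved it. Kool, Shende, and Thomas \cite{KST} proved that $N_r=T_r(\cL)$ whenever $\cL$ is $r$-very ample, so whenever $m\ge r$. Set
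$$T(\cL):=\textstyle\sum_{r\ge0}T_r(\cL)\,t^r=1+(3\cL^2+2\cL\cdot K_S+c_2(S))\,t+\cdots.$$
Then $\log T(\cL)$ is linear in the four numbers \cite[Thm.~1.3]{Tz}.

To get below $m=r$, the formula must sometimes be corrected. A \emph{line} on $S$ is a curve $E$ with $\cM\cdot E=1$. Set
$$a_E:=\cL\cdot E\ge m\quad\text{and}\quad e_E:=-E^2,$$
and call $E$ \emph{special} if $e_E\ge2$. There are finitely many special lines. The corrections are built from two series in $\ZZ[[t,tz]]$,
\begin{align*}
U&=1+9(z-1)\,t^2+\cdots,\\
V&=1+(z-1)\,t+(z-1)(z-10)\,t^2+\cdots,
\end{align*}
which are defined by explicit equations in Section 4. Writing $[z^i]$ for the coefficient of $z^i$, set
$$\Psi_{a,e}(t):=\sum_{i>a}[z^i]\,UV^e=\binom{a+e}{a+1}t^{a+1}+\cdots.$$

\begin{stmt}{Theorem (1.1)}
Assume $\cL=\cM^{\otimes m}\otimes\cN$ with $\cM$ very ample, $\cN$ spanned, and $m\ge3$. Assume $(S,\cM)$ is not $(\PP^2,\cO(1))$. If $m>r/2$, then
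$$N_r=T_r(\cL)-\sum_{E\ \mathrm{special}}[t^r]\,\bigl(T(\cL)\,\Psi_{a_E,e_E}\bigr).$$
\end{stmt}

For $m\ge r/2+1$, the formula holds with no exceptions. Indeed, the plane is then covered by Kleiman and Shende \cite[Cor.~3]{KS}, and the case $m\le2$ by \cite{KST}. In the plane, the bound $m\ge r/2+1$ is sharp for $3\le r\le14$ by Block's computation \cite[Thm.~1.4]{Bl}.

\begin{stmt}{Corollary (1.2)}
Keep the hypotheses of Theorem \textup{(1.1)}. Let $a$ be the least of the $a_E$ with $E$ special, and set $a:=\infty$ if there is no special line.

\textup{(1)} If $r\le a$, then $N_r=T_r(\cL)$. If $r=a+1$, then $N_r<T_r(\cL)$.

\textup{(2)} If $E^2=-2$ for every special line $E$, as on a K3 or Enriques surface, then
$$N_r=T_r(\cL)-\textstyle\sum_E(a_E+2)\,T_{r-a_E-1}(\cL(-E)),$$
where $T_i:=0$ for $i<0$.
\end{stmt}

One might hope to enlarge the range further by adding corrections for conics, double lines, and other curves on $S$. The next theorem shows that no formula in the Chern numbers and the numerical invariants of such curves can work on all surfaces.

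\begin{stmt}{Theorem (1.3)}
Let $m\ge3$ and $r=2m$, and let $d>4m$ be a prime. In $\PP^3$, let $S_0$ be the surface
$$w^d+xy^{d-1}+yz^{d-1}+zx^{d-1}=0,$$
and let $S_1$ be a very general surface of degree $d$. Both have Picard number $1$. Yet for $\cL=\cO(m)$, we have $N_r(S_0)<N_r(S_1)$.
\end{stmt}

The closest earlier work is that of Kleiman and Shende \cite{KS}. They improved on $r$-very ampleness for rational surfaces, under a positivity condition on $-K_S$. They also observed that, on a Hirzebruch surface $\FF_e$, the curves containing the negative section can move in families of excess dimension. Counts on $\FF_2$ were related to those on $\FF_0$ by Abramovich and Bertram \cite{AB} and by Vakil \cite{V}. Counts on $\FF_{e+2}$ were related to those on $\FF_e$ by Brugall\'e and Markwig \cite{BMa}. Liu and Osserman \cite{LO} found correction factors of another kind, for the singular points of certain toric surfaces.

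Our method borrows several ideas. Bounding the dimension of a Severi variety by means of the conductor is classical; see \cite{DH} and \cite[Prop.~2.1]{KST}. The integral we start from is G\"ottsche's \cite{Go}. Breaking such an integral into terms supported on diagonals is the strategy of Rennemo \cite{R}. Finally, $U$ and $V$ are obtained by applying Good's form of Lagrange inversion \cite{Gd} to the floor diagrams of Brugall\'e and Mikhalkin \cite{BMi}. We have no closed form for these two series beyond their defining equations.

In Section 2, we show that only the special lines cause excess when $r<2m$. In Section 3, we isolate the contribution of each, and prove it is universal. In Section 4, we compute it on $\FF_e$ for large $e$. In Section 5, we prove the theorems. In Section 6, we compare the case $e=2$ with the formula of Abramovich, Bertram, and Vakil.

\section{Dimension estimates}

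In this section and the next, assume that $m\ge3$ and that $(S,\cM)$ is not the plane. Embed $S$ in a projective space $\PP$ by $\cM$, and set $Y:=|\cL|$.

Given a curve $C$, let $\Sing C$ be the scheme defined by its local equation and the two partial derivatives. If $C$ is reduced, let $\delta_p(C)$ be its $\delta$-invariant at $p$, and $\delta(C)$ the sum of these. Call a finite scheme \emph{independent} for a space of sections if it imposes as many conditions as its length. We use the following result \cite[Lem.~34]{BGI}:
\begin{quote}
$(*)$ A subscheme of $\PP$ of length at most $2i+1$ is independent for the forms of degree $i$, unless it meets some line in length at least $i+2$.
\end{quote}

Since $\cN$ is spanned, any set of local conditions has at least as great a rank on $H^0(\cL)$ as on the forms of degree $m$: just multiply the forms by a general section of $\cN$. If $E\subset S$ is a line, then $\cM(-E)$ is spanned. So $\cL(-E)$ is the product of $\cM^{\otimes(m-1)}$ and a spanned sheaf. Hence every scheme of length at most $m$ is independent for $\cL(-E)$.

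A line $E$ with $E^2\ge0$ moves in a family of dimension $E^2+1$. As $S$ is not a plane, the lines on $S$ therefore form a family of dimension at most 1, and those that move have $E^2=0$.

\begin{stmt}{Lemma (2.1)}
The curves $C$ such that $\Sing C$ contains a scheme $\xi$ of length $m+2$ lying on a line $\ell\not\subset S$ form a set of codimension at least $2m$ in $Y$.
\end{stmt}

Indeed, each $\ell$ carries only finitely many $\xi$. Fix one. Choose an affine chart containing $\xi$, and an affine function $x$ that is a coordinate on $\ell$. Let $\Pi$ be the space of polynomials in $x$ of degree less than $m$; it injects into $\cO_\xi$. Let $y$ range over the affine functions vanishing on $\ell$, and set
$$\rho:=\dim\textstyle\sum_y\Pi\,dy,\quad\text{the sum taken in }\Omega^1_S|\xi.$$
Containing $\xi$ imposes $m+1$ conditions on the polynomials of degree $m$. Each $Ay$ with $A\in\Pi$ satisfies them, and has differential $A\,dy$ on $\xi$. So the requirement $\xi\subset\Sing C$ imposes at least $m+1+\rho$ conditions.

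Let $u$ be the number of points of $\xi$ at which $\ell$ is not tangent to $S$; at each, $\xi$ is reduced. Take general $y_1$ and $y_2$. Then $dy_1$ vanishes nowhere on $\xi$, and $dy_1,dy_2$ are independent at those $u$ points. If $A_1dy_1+A_2dy_2=0$, then $A_2$ vanishes at the $u$ points, and $A_2$ determines $A_1$. Hence $\rho\ge m+\min(u,m)$.

Suppose $\rho=m$. Then each $dy$ is equal to $\phi\,dy_1$ for some $\phi\in\Pi$ with $\phi\Pi\subset\Pi$ in $\cO_\xi$. If $\phi$ had degree $j\ge1$, then $x^{m-j}\phi$ would have degree $m$, and would not lie in $\Pi$, since $\xi$ has length $m+2$. So $\phi$ is constant. Therefore the Gauss map of $S$ is constant on $\xi$.

Now count the lines $\ell$. The secant lines form a family of dimension at most 4, and the tangent lines form an irreducible family of dimension at most 3. The lines that are tangent at two points, or have contact at least 3 at one, form a family of dimension at most 2. Indeed, a general tangent line of $S$ is a general tangent line of a general hyperplane section, and so is neither a bitangent nor a flex tangent.

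Finally, the Gauss map is finite and birational \cite[Ch.~I, \S2]{Z}. So it is an embedding off a curve, and its differential vanishes at only finitely many points. Hence the schemes of length 2 on which it is constant form a family of dimension at most 1.

Thus we obtain the following bounds:
$$\begin{array}{c|ccccc}
 &u\ge3&u=2&u=1&u=0,\ \rho>m&\rho=m\\\hline
\text{conditions, at least}&2m+4&2m+3&2m+2&2m+2&2m+1\\
\text{parameters, at most}&4&3&2&2&1
\end{array}$$
In every case the difference is $2m$, and the lemma is proved.

\begin{stmt}{Lemma (2.2)}
Let $E\subset S$ be a line, and set $a:=\cL\cdot E$.

\textup{(1)} The map $H^0(\cL)\to H^0(\cL|E)$ has rank at least $\min(a+1,\,2m+2)$.

\textup{(2)} Consider the curves $C$ such that $E\cap\Sing C$ contains a scheme of length at most $\min(a+1,\,2m)$ that is dependent for $\cL$. They form a set of codimension at least $2m$, and at least $2m+1$ if $E^2=0$.
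\end{stmt}

Indeed, take sections $\nu_1,\nu_2$ of $\cN$ with no common zero on $E$. Set
$$\Sigma_i:=H^0(\cO_E(i))\,\nu_1+H^0(\cO_E(i))\,\nu_2.$$
On $E$, the relations between $\nu_1$ and $\nu_2$ are generated by one of degree $a-m$. Hence $\dim\Sigma_m=\min(a+1,2m+2)$. The image of $H^0(\cL)$ contains $\Sigma_m$, so (1) holds.

In (2), the given scheme is dependent for $\Sigma_m$. Let $\xi$ be a minimal dependent subscheme, and $k$ its length. The kernel of the surjection $(\nu_1,\nu_2)\colon\cO_E^2\to\cN|\xi$ is $\cO(-j)\oplus\cO(j-k)$ with $0\le j\le k/2\le m$. Taking cohomology, we find that $\xi$ imposes $\min(k,\,i+j+1)$ conditions on $\Sigma_i$ for $i\ge m-1$. By minimality, $k=m+j+2$.

The summand $\cO(-j)$ provides forms $A_1,A_2$ of degree $j$, not both zero, such that $A_1\nu_1+A_2\nu_2$ vanishes on $\xi$. This section is nonzero on $E$; otherwise $j\ge a-m$, and so $k\ge a+2$. Hence, for fixed $j$, the schemes $\xi$ form a family of dimension at most $2j+1$.

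Containing $\xi$ imposes at least $m+j+1$ conditions on $H^0(\cL)$. All the sections in $H^0(\cL(-E))$ satisfy them. Such a section is singular along $\xi$ if and only if it vanishes on $\xi$ as a section of $\cL(-E)$. Now, the restriction of $H^0(\cL(-E))$ to $E$ contains $y\Sigma_{m-1}$, where $y$ is a section of $\cM(-E)$ with no zero on $\xi$. So we get at least $m+j$ more conditions. The codimension is therefore at least $(2m+2j+1)-(2j+1)=2m$.

If $E^2=0$, then $\cM(-E)$ is spanned and of degree 1 on $E$. So the restriction of $H^0(\cL(-E))$ contains $\Sigma_m$, and we gain one more condition. The lemma is proved.

\begin{stmt}{Proposition (2.3)}
Off a closed subset of $Y$ of codimension at least $2m$, every curve $C$ is reduced and contains at most one special line. Moreover, if it contains none, then every subscheme of $\Sing C$ of length at most $2m$ is independent for $\cL$.
\end{stmt}

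Indeed, a reduced curve $\Gamma$ of degree at least 2 imposes at least $2m+1$ conditions on the forms of degree $m$, because its Hilbert function grows by at least 2 at each step. This bound disposes of the curves containing two special lines.

Next, let $C$ be a general member of a component of the nonreduced locus, and $\Gamma$ a multiple component of $C$. Differentiating a local equation shows that every tangent vector to the locus at $C$, viewed as a section of $\cL$, vanishes on $\Gamma$. So the codimension exceeds $2m$ unless $\Gamma$ is a line $E$. But containing $2E$ imposes at least $(m+1)+m$ conditions, and $E$ depends on at most one parameter.

Discard also the curves of Lemma (2.1), and those of Lemma (2.2)(2) for every $E$. In all, we have discarded a constructible set of codimension at least $2m$.

Suppose $C$ remains, and $Z\subset\Sing C$ is dependent and of length at most $2m$. By $(*)$, some line $E$ meets $Z$ in a scheme $\xi$ of length at least $m+2$. By Lemma (2.1), $E\subset S$. The residual scheme of $Z$ with respect to $E$ has length at most $m-2$, so it is independent for $\cL(-E)$. Hence $\xi$ is dependent for $\cL$.

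By Lemma (2.2)(2), the length of $\xi$ is at least $a_E+2$. Therefore $C=E+C'$. Then $E\cap\Sing C$ is equal to $E\cap C'$, which has length $a_E+e_E$. Thus $e_E\ge2$, and the proposition is proved.

\medbreak
Given a smooth curve $E$, and a reduced curve $C$ having no component in common with it, let $\mu_p$ be their intersection number at $p$, and set
$$\theta(C):=\delta(C)+\textstyle\sum_{p\in C\cap E}(\mu_p-1).$$
Part (1) of the next lemma is well known \cite{DH}; its proof leads to Part (2).

\begin{stmt}{Lemma (2.4)}
Let $Y'$ be an irreducible locally closed set of reduced curves in a complete linear system on $S$, and $C$ a general member.

\textup{(1)} The tangent vectors to $Y'$ at $C$ all vanish on a subscheme of $\Sing C$ of length at least $\delta(C)$, and greater than $\delta(C)$ unless $C$ is nodal.

\textup{(2)} Given $E$ as above, they all vanish on a finite subscheme of $C$ of length at least $\theta(C)$.
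\end{stmt}

Indeed, shrink $Y'$ and pass to an \'etale cover. Then we may assume that the normalizations form a smooth family. We may also assume that the singular points, the points on $E$, and their preimages form sections, and that the branches there have constant multiplicities and constant orders of contact with $E$.

Move along an arc in $Y'$, and denote the derivative at $C$ by a dot. Let $p$ be one of the points just mentioned, and $g(x,y)$ a local equation of the moving curve. Parameterize each moving branch as $p+(x(z),y(z))$ with $x(0)=y(0)=0$. On the normalization, $(g_y,-g_x)=c\cdot(x',y')$, where $c$ generates the conductor; recall that the conductor has colength $\delta_p$ in $\cO_{C,p}$. Differentiating the equation of the branch yields
$$\dot g+\dot p_1g_x+\dot p_2g_y=c\,(y'\dot x-x'\dot y).$$

For (1), let $p$ be singular, with branches of multiplicities $e_i$. The right side lies in the ideal $\mathfrak a$ of functions whose order on the $i$th branch exceeds that of $c$ by at least $2e_i-1$. This ideal has colength $\delta_p+\sum(2e_i-1)$, and the maximal ideal multiplies $g_x$ and $g_y$ into it. So $\dot g$ lies in $\mathfrak a+(g_x,g_y)$, whose colength is at least $\delta_p+\sum(2e_i-1)-2$. This number exceeds $\delta_p$ unless there are just two branches, both smooth, when it is $\delta_p$. If both are tangent to the $x$-axis, then $g_x\in\mathfrak a$, and we gain 1.

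For (2), use (1) at the points off $E$. At $p\in E$, let $E$ be given by $y=0$. Then $\dot p_2=0$, and the right side lies in the product $\mathfrak a$ of $y$ and the conductor. This ideal has colength $\delta_p+\mu_p$, and the maximal ideal multiplies $g_x$ into it. So $\dot g$ lies in $\mathfrak a+(g_x)$, of colength at least $\delta_p+\mu_p-1$. The lemma is proved.

\begin{stmt}{Proposition (2.5)}
Let $r<2m$, and let $B\subset Y$ be a general linear space of dimension $r$.

\textup{(1)} Every curve in $B$ is reduced and contains at most one special line.

\textup{(2)} If $C\in B$ contains none, then $\delta(C)\le r$, with equality only if $C$ is $r$-nodal. These $r$-nodal curves number $N_r$. At each, evaluation at the nodes is an isomorphism on the tangent space of $B$.

\textup{(3)} Let $E$ be special, and set $a:=a_E$ and $B_E:=B\cap|\cL(-E)|$. If $a\ge r$, then $B_E$ is empty. If $a<r$, then $B_E$ has dimension $r-a-1$, and $\theta(C')\le r-a-1$ whenever $E+C'\in B_E$.
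\end{stmt}

Indeed, (1) results from Proposition (2.3). That proposition and Lemma (2.4)(1) show that, among the curves containing no special line, those with $\delta>r$ and the nonnodal ones with $\delta=r$ have codimension more than $r$.

Locally, the $r$-nodal locus is defined by the vanishing of $r$ critical values, whose differentials are the evaluations at the nodes. So the $r$-nodal curves containing no special line form a locus of pure codimension $r$, and generically these differentials are independent. By \cite[Lem.~(4.7)]{KP}, the degree of this locus is the number of its members through $n-r$ general points.

On the other hand, let $E+C'$ be $r$-nodal with $E$ special. Then $C'$ has $r-a_E-e_E$ nodes, and $|\cL(-E)|$ has codimension at most $a_E+1$ in $Y$. So at $E+C'$, the $r$-nodal locus has codimension at most $r+1-e_E<r$. Hence this curve is never an isolated solution. Thus (2) holds.

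In (3), the dimension of $B_E$ is given by Lemma (2.2)(1). It is at most $m-2$, since $a\ge m$. By Lemma (2.4)(2), the curves $C'$ with $\theta(C')=j$ have codimension at least $\min(j,m)$ in $|\cL(-E)|$. So $B_E$ misses them if $j>r-a-1$. The proposition is proved.

\section{The contribution of a line}

Fix $r<2m$ and a general $B$ as above. We express $T_r(\cL)$ as the degree of a top Chern class, and then modify the bundle so as to remove the zeros lying over a given $B_E$.

Given a finite set $I$, write $(x_i)$ for a point of $S^I$, and let $\mathcal P_i$ be the pullback from the $i$th factor of the bundle of 1-jets of $\cL$. A section $s$ of $\cL$ defined near all the $x_i$ gives a section $(j^1s(x_i))$ of $\bigoplus\mathcal P_i$. These sections generate a coherent subsheaf $\cG_I$ of rank $3|I|$. In other terms, $\cG_I$ is the direct image of the restriction of $\cL$ to the scheme-theoretic union, in $S\times S^I$, of the first-order neighborhoods of the graphs of the $x_i$.

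Let $W^0_I\to S^I$ be the simultaneous Nash blowup of the $\cG_J$ for $J\subset I$. It is the closure, in the product of their Grassmannians of quotients of rank $3|J|$, of the open set where the $x_i$ are distinct. On it, each $\cG_J$ modulo torsion becomes a bundle $G_J$. If $I=\{1,\dots,k\}$, we write $k$ for $I$.

The variety $W^0_k$ maps with degree $k!$ onto the closure, in $\operatorname{Hilb}^{3k}_S$, of the set of unions of $k$ fat points of length 3. Furthermore, $G_k$ is the pullback of the tautological bundle of $\cL$. Tzeng \cite[\S1.4 and the proof of Thm.~1.1]{Tz} proved that G\"ottsche's integral over that closure is equal to $T_k(\cL)$ for \emph{every} $\cL$. Thus
\begin{equation}\tag{3.1}
\int_{W^0_k}c_{2k}(G_k)=k!\,T_k(\cL).
\end{equation}

Now fix a special line $E$ with $a:=a_E<r$, and set $e:=e_E$. Let $X$ be the blowup of $B$ along $B_E$. Let $H$ be the exceptional divisor, and $\cO(1)$ the pullback of the hyperplane bundle. Note that the triple $(X,H,\cO(1))$ depends only on $r$ and $a$.

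Let $y$ and $\epsilon$ denote local equations of $E$ and $H$. On $S^I\times X$, let $\cG^E_I\subset\cG_I$ be the subsheaf generated by the jets of the sections that vanish on $E\times H$, that is, those of the form $yg+\epsilon f$. Let $W_I\to S^I\times X$ be the simultaneous Nash blowup of all the $\cG_J$ and $\cG^E_J$, and let $G^E_J\to G_J$ be the resulting maps of bundles. Off $H$, these maps are isomorphisms, and $W_I$ is equal to $W^0_I\times(B-B_E)$. Set
$$T^E_r:=\frac1{r!}\int_{W_r}c_{3r}\bigl(G^E_r(1)\bigr).$$

\begin{stmt}{Proposition (3.2)}
We have $N_r=T_r(\cL)-\sum_E\bigl(T_r(\cL)-T^E_r\bigr)$, where $E$ ranges over the special lines with $a_E<r$.
\end{stmt}

Indeed, we use two facts about a one-parameter deformation of a reduced plane curve germ \cite[Ch.~II, \S2.6]{GLS}. First, the sum of the $\delta$-invariants of a nearby fiber is at most that of the germ. Second, if equality holds, then the family has a simultaneous normalization; this is Teissier's theorem.

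The universal equation $s$ gives a section $\sigma$ of $G_r(1)$ on $W^0_r\times B$. Suppose $\sigma$ vanishes at a point lying over $((x_i),C)$. Through that point, take an arc with parameter $\tau$ along which the $x_i(\tau)$ are distinct for $\tau\ne0$. On the arc, $\sigma$ is divisible by $\tau$, and the bundle is generated by jets. So $\sigma/\tau$ is the image of a family of local sections $s'_\tau$. Then $s_\tau-\tau s'_\tau$ defines a deformation of $C$ near the $x_i$ that is singular at all $r$ points $x_i(\tau)$. Hence at most $\delta_p(C)$ of the $x_i$ are equal to any given point $p$.

By Proposition (2.5), therefore, either $C$ lies in some $B_E$, or $C$ is one of the $N_r$ nodal curves and the $x_i$ are its nodes in some order. In the latter case, the zero of $\sigma$ is simple, because the Hessians are nondegenerate and evaluation at the nodes is an isomorphism. The $B_E$ are disjoint. So (3.1) yields
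\begin{equation}\tag{3.3}
r!\,T_r(\cL)=r!\,N_r+\textstyle\sum_E\gamma_E,
\end{equation}
where $\gamma_E$ is the degree of the localized top Chern class of $\sigma$ over $B_E$.

Fix $E$. On $S\times X$, the equation $s$ vanishes on $E\times H$. So it gives a section $\sigma^E$ of $G^E_r(1)$, which agrees with $\sigma$ off $H$. We claim that $\sigma^E$ has no zero over $H$.

A point of $H$ determines a curve $C=E+C'$. Write $s=yg+\epsilon f$ locally. At our point of $H$, the function $g$ is an equation of $C'$. Also, $f|E$ is a \emph{nonzero} global section of $\cL|E$, because $H$ is the pullback of the scheme of zeros of $s|E$.

Suppose $\sigma^E$ vanishes over this point. Repeat the argument above with an arc not contained in $H$. This time $s'_\tau$ too has the form $yg'+\epsilon f'$. So we get a deformation of $C$ with $r$ singular points, which is given near $E$ by
$$yg_\tau+\epsilon(\tau)f_\tau=0,\quad\text{where } g_0=g,\ f_0=f,\text{ and }\epsilon(\tau)\ne0\text{ for }\tau\ne0.$$
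At most $\delta_p(C)$ of these points tend to $p$. If $p\in C'\cap E$, then $\delta_p(C)=\delta_p(C')+\mu_p$.

Suppose this bound is attained at some $p\in C'\cap E$. By Teissier's theorem, the branch $E$ deforms to a parameterized branch $\beta_\tau(z)$ of the nearby curve. Since $g(\beta_0(z))$ has an isolated zero at $z=0$, the function $g_\tau(\beta_\tau(z))$ has a zero $z_\tau$ tending to 0. The equation of the curve then gives $f_\tau(\beta_\tau(z_\tau))=0$. Hence $f(p)=0$.

However, $f|E$ has at most $a$ zeros. Summing over $p$ and using Proposition (2.5)(3), we find
$$r\le\theta(C')+a\le r-1,$$
a contradiction. Thus the claim holds. Therefore $r!\,T^E_r$ is equal to the right side of (3.3) with the one term $\gamma_E$ omitted. So $\gamma_E=r!\,(T_r(\cL)-T^E_r)$, and the proposition follows.

\begin{stmt}{Proposition (3.4)}
For each $r$ and $a$, there are polynomials $\varphi_0,\dots,\varphi_r$ in one variable, independent of $S$, $\cL$, and $E$, such that
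$$T^E_r=\textstyle\sum_{j=0}^r\varphi_j(e)\,T_{r-j}(\cL).$$
\end{stmt}

Indeed, let $\pi\colon W_k\to X$ be the projection, and form this series in $A^*(X)_{\mathbb Q}[[t]]$:
$$\Theta^E:=\sum_{k\ge0}\frac{t^k}{k!}\,\pi_*\bigl(c(G^E_k(1))\cap[W_k]\bigr).$$
Define $\Theta$ in the same way with $G_k$ in place of $G^E_k$. We proceed in three steps.

\emph{Step 1: expansion along the diagonals.} Adjoin a symbol $*$ to $I$. For $J\subset I$, set $G_{J\cup*}:=G^E_J$; here $G_\emptyset$ and $G^E_\emptyset$ are 0. Forgetting points and including $\cG^E$ in $\cG$ give compatible maps
$$G_J\to G_{J'}\quad\text{for } J'\subset J\subset I\cup*.$$
Let $K_J$ be the total complex of the cube formed by the $G_{J'}(1)$ with $J'\subset J$, with $G_J(1)$ in degree 0. By M\"obius inversion, $c(G_J(1))=\prod_{J'\subset J}c(K_{J'})$.

For $|J|\ge2$, let $D_J\subset W_I$ be the locus where the $x_j$ with $j\in J\cap I$ all coincide. If $*\in J$, require in addition that they lie on $E$, and that the image in $X$ lie on $H$.

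The complex $K_J$ is exact off $D_J$. To see this, suppose first that the $x_j$ fall into two nonempty groups with no point in common. Then locally the cube is a direct sum of two cubes, each having identity maps in some direction. Suppose next that $*\in J$, and that the $x_j$ are off $E$ or the image is off $H$. Then the maps in the direction $*$ are isomorphisms.

Hence $K_J$ has a Chern character localized on $D_J$, which is a bivariant class \cite[\S18.1]{F}. Substitute it into the identity $c=\exp\sum_{i\ge1}(-1)^{i-1}(i-1)!\operatorname{ch}_i$. We obtain $c(K_J)=1+\phi_J$, where $\phi_J$ is canonically localized on $D_J$. Therefore
$$c(G^E_I(1))=\prod_{i\in I}c(\mathcal P_i(1))\cdot\sum_\Gamma\prod_{J\in\Gamma}\phi_J,$$
where $\Gamma$ ranges over all collections of subsets of $I\cup*$ having at least two elements. The collections not involving $*$ give $c(G_I(1))$.

Each $\Gamma$ determines a partition of $I$, the finest for which every $J\cap I$ lies in a block. Call $\Gamma$ \emph{connected} if there is only one block.

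Each $W_I$ is flat over $X$. Indeed, locally it is pulled back, by the smooth map $\epsilon$, from a reduced space whose components all dominate the $\epsilon$-line. So the fibered product over $X$ of the varieties $W$ of the blocks is integral, and $W_I$ maps birationally onto it. Hence $\pi_*$ of the term of $\Gamma$ is the product of the corresponding classes for the blocks. By the exponential formula, $\log\Theta^E$ is the sum of the connected terms, and similarly for $\log\Theta$.

If $\Gamma$ is connected and involves $*$, then $\bigcap_{J\in\Gamma}D_J$ lies over the copy of $E\times H$ in the small diagonal. Sum the localized terms of these $\Gamma$, and push down. We get a class $\kappa_k\in A^*(E\times H)_{\mathbb Q}$, and
$$\log\Theta^E-\log\Theta=\textstyle\sum_{k\ge1}\bar\kappa_k\,t^k/k!,$$
where $\bar\kappa_k$ is the image of $\kappa_k$ in $A^*(X)_{\mathbb Q}$.

\emph{Step 2: universality of $\bar\kappa_k$.} Keep $(X,H,\cO(1))$ fixed. The definition of $\kappa_k$ makes sense for any smooth family of quasi-projective surfaces over a smooth base $\Lambda$, equipped with an invertible sheaf and a relatively smooth divisor $\mathcal E$. It yields a class on $\mathcal E\times H$.

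Locally in the analytic topology, such a family is the product of $\Lambda$ with $(\mathbb C^2,\{y=0\},\cO)$. So $W_k$ and the complexes $K_J$ are locally products with $\Lambda$ too. Bivariant classes commute with Gysin maps and proper pushforward. Hence $\kappa_k$ commutes with pullback along any map of smooth bases.

Start with the constant family $S\times E$ over $E$, and deform it to the normal bundle of the graph of $E\hookrightarrow S$. The result is a family over $E\times\mathbb A^1$ with a section lying in $\mathcal E$. Pull $\kappa_k$ back along this section, and compare the fibers over 1 and 0 in $\mathbb A^1$. We find that $\kappa_k(S,E,\cL)$ is the restriction to the zero section of the class of the following family over $E$: the total space is $T_S|E$, the divisor is $T_E$, and the invertible sheaf is the pullback of $\cL|E$.

Now, $T_S|E=\cO(2)\oplus\cO(-e)$, since $H^1(\cO(e+2))=0$. So this family is a pullback of one fixed family over $(\PP^1)^3$, the one built in the same way from $\cO(1,0,0)$, $\cO(0,-1,0)$, and $\cO(0,0,1)$. The pullback is along a map $E\to(\PP^1)^3$ of degrees $(2,e,a)$. Consequently,
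$$\bar\kappa_k=2\alpha_k+e\alpha'_k+a\alpha''_k,$$
where the three classes on the right depend only on $k$ and $(X,H,\cO(1))$.

\emph{Step 3: conclusion.} By Steps 1 and 2, the coefficients of $\Theta^E/\Theta$ are polynomials in $e$ depending only on $r$ and $a$. In both $\Theta$ and $\Theta^E$, the coefficient of $t^k$ has components only in codimension at most $k$; so the same holds in their quotient. By (3.1), the component of codimension $k$ in $\Theta$ is $T_k(\cL)h^k$, where $h:=c_1(\cO(1))$.

In the identity $\Theta^E=\Theta\cdot(\Theta^E/\Theta)$, take the coefficient of $t^r$, and integrate over $X$. We obtain the assertion with $\varphi_j:=\int_Xh^{r-j}\,[t^j](\Theta^E/\Theta)$. The proposition is proved.

\section{The two series}

Fix a large integer $b$ and variables $u_0,\dots,u_b$. For each interval $I\subset\{0,\dots,b\}$, set $u_I:=\prod_{j\in I}u_j$. Define
\begin{equation}\tag{4.1}
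f_i:=\sum_{I\ni i}\ \sum_{w\ge1}w^2\,t^{w|I|-1}\,u_I^w\quad\text{for }0\le i\le b,
\end{equation}
where only $w=1$ is allowed if $I$ contains $0$ or $b$. Note that $f_i\equiv u_i$ modulo $t$.

Set $R:=\ZZ[[t,tu_0]]$. By iteration, the equations $f_1=\dots=f_b=1$ have a unique solution $u_1,\dots,u_b$ in $R$, with constant terms 1. Substitute it everywhere, and set
$$\Delta:=\det\bigl(u_j\,\partial f_i/\partial u_j\bigr)_{1\le i,j\le b}.$$
The remaining equation $f_0=1$ has a unique solution $u_0=u^*$ in $1+t\ZZ[[t]]$. Given a series $Q$, write $\langle Q\rangle$ for $Q$ divided by its value at $u_0=u^*$. Define
\begin{equation}\tag{4.2}
z:=\Bigl\langle\prod_{i=0}^bu_i\Bigr\rangle,\qquad
V:=\Bigl\langle\prod_{i=1}^bu_i^{-i}\Bigr\rangle,\qquad
U:=\Bigl\langle\frac{1-z}{(1-f_0)\,\Delta}\cdot\frac{d\log u_0}{d\log z}\Bigr\rangle.
\end{equation}

Here $z/u_0$ is a unit of $R$, so $R=\ZZ[[t,tz]]$. Also, $t(1-z)$ and $t(1-f_0)$ are both unit multiples of $tu^*-tu_0$ in $R$. So $U$ and $V$ lie in $\ZZ[[t,tz]]$, and both are equal to 1 at $z=1$. It follows that $t^{a+1}$ divides $\Psi_{a,e}$, and that
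\begin{equation}\tag{4.3}
1-\Psi_{a,e}=[z^a]\ \frac{UV^e}{1-z}.
\end{equation}

The series stabilize as $b$ grows. Indeed, every term of $f_i$ involving $u_j$ carries the factor $t^{|i-j|}$. Work in $\mathbb Q[u_0][[t]]$ modulo $t^k$. Then the iteration shows that $u_i$ is independent of $u_0$ if $i\ge k$, and independent of $b$ if $b-i\ge k$. The same holds for the $i$th diagonal entry of the logarithm of the matrix defining $\Delta$. So in the normalized products of (4.2), and in $\langle\Delta\rangle$, only the indices $i<k$ matter. Hence, modulo $t^k$, both $U$ and $V$ are independent of $b$ for $b\ge2k$. From now on, $U$ and $V$ denote the limits.

For example, work in $R$ modulo $t^2R$, and set $v:=tu_0$ and $\eta:=1/(1+v)$. Then
$$u_1\equiv\eta\,(1-t-4t\eta^2),\qquad tf_0\equiv v\,(1+t\eta),\qquad u^*\equiv1-t.$$
The $u_i$ with $i\ge2$ are independent of $v$, and so is $\Delta/(1+4t\eta^2)$. With $\zeta:=tz$, we get $\zeta\equiv(1-\eta)(1+6t-4t\eta^2)$, and then
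\begin{equation}\tag{4.4}
U\equiv1+9t\zeta,\qquad V\equiv\frac1{1-\zeta}+t\Bigl(4+\frac1{1-\zeta}-\frac6{(1-\zeta)^2}\Bigr).
\end{equation}
Together with the values at $z=1$, these congruences give the expansions of $U$, $V$, and $\Psi_{a,e}$ stated in the introduction.

Now take $S=\FF_e$, with negative section $E$ and fiber $F$. Set $D:=E+eF$ and $\cL_{a,b}:=\cO(aF+bD)$. Let $N'_i$ be the number of $i$-nodal curves in $|\cL_{a,b}|$ that do not contain $E$ and pass through the appropriate number of general points.

\begin{stmt}{Proposition (4.5)}
If $a\ge1$, $e\ge r\ge2$, and $b\ge2r+2$, then
$$\textstyle\sum_iN'_i\,t^i\equiv T(\cL_{a,b})\,(1-\Psi_{a,e})\pmod{t^{r+1}}.$$
\end{stmt}

Indeed, the automorphisms of $\FF_e$ move the other three toric divisors and all the torus-fixed points. So the curves in question avoid these points and contain no toric divisor. They are therefore counted by floor diagrams \cite{BMi}. We use the form given in \cite[Prop.~3.3]{ArB} and recalled in \cite[\S2]{LO}. (The bound imposed there on the sides of the polygon serves only to exclude curves containing a toric divisor.)

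The rule is as follows. A diagram has gaps $0,\dots,b$. Each of its edges spans an interval $I$ of gaps, and has a weight $w\ge1$, with $w=1$ if $I$ contains $0$ or $b$. Each edge has a mark in one of the gaps it spans, and the marks in each gap are linearly ordered. The edges spanning the $i$th gap must have total weight $\beta_i:=a+ie$. The diagram contributes $\prod w^2$ to $N'_\delta$, where $\delta=\sum(w|I|-1)$.

Thus a diagram amounts to a word for each gap $i$, whose letters are the terms of $f_i$. Hence, with all the $u_i$ independent variables again,
$$\sum_\delta N'_\delta\,t^\delta=\bigl[u_0^{\beta_0}\cdots u_b^{\beta_b}\bigr]\ \prod_{i=0}^b\frac1{1-f_i}.$$

Expand the product using $1/(1-f_j)=\sum_k(f_j-u_j)^k/(1-u_j)^{k+1}$. The coefficient of $t^\delta$ is a rational function, whose only finite pole in $u_i$ is at $u_i=1$. Its degree in $u_i$ is at most $\delta-1$. Indeed, a letter with $|I|\ge2$ raises the degree by at most $w\le w|I|-1$. A letter with $I=\{i\}$ comes with a factor $1/(1-u_i)$, and so raises it by $w-1$.

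For $i\ge1$ and $\delta\le r$, we have $\beta_i\ge\delta$. So, after multiplying by $u_i^{-\beta_i-1}$, there is no residue at infinity. Therefore, extracting the coefficient of $u_i^{\beta_i}$ amounts to taking minus the residue at $u_i=1$.

Do so for $i=1,\dots,b$. The result is an integral over the torus $|u_i-1|=1/2$, with denominator $\prod_{i\ge1}(f_i-1)$. For small $t$, Cauchy's formula in several variables evaluates it at the one solution of $f_1=\dots=f_b=1$ in the polydisk. Thus, modulo $t^{r+1}$,
$$\sum_\delta N'_\delta\,t^\delta\equiv\operatorname*{Res}_{u_0=0}\ \Bigl(\prod_{i=0}^bu_i\Bigr)^{-a}\Bigl(\prod_{i=1}^bu_i^{-i}\Bigr)^{e}\frac1{(1-f_0)\Delta}\,\frac{du_0}{u_0}.$$
Change the variable from $u_0$ to $z$. By (4.2) and (4.3), the right side is congruent to
$$Q_0\,Q_1^a\,Q_2^e\,(1-\Psi_{a,e}),$$
where the $Q_i\in1+t\ZZ[[t]]$ are the normalizing factors, and depend only on $b$.

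Suppose $a\ge r$. Then $\Psi_{a,e}\equiv0$. Also, $\cL_{a,b}$ is $r$-very ample, so the left side is congruent to $T(\cL_{a,b})$ by \cite{KST}. Thus $Q_0Q_1^aQ_2^e\equiv T(\cL_{a,b})$ for all $a\ge r$. The coefficients on both sides are polynomials in $a$, so this congruence holds for every $a$. The proposition is proved.

\section{Proofs of the theorems}

To prove Theorem (1.1), note that a special line with $a_E\ge r$ contributes nothing to the formula, since $t^{a_E+1}$ divides $\Psi_{a_E,e_E}$. So, by Propositions (3.2) and (3.4), it suffices to prove that
\begin{equation}\tag{5.1}
\varphi_j(e)=[t^j]\,(1-\Psi_{a,e})\quad\text{for }0\le j\le r
\end{equation}
whenever $3\le a<r<2a$ and $e\ge2$. Fix $r$ and $a$. Both sides of (5.1) are polynomials in $e$, so we may assume $e\ge r$.

Take $S=\FF_e$ and $\cL=\cL_{a,b}$ with $b$ large. Then $\cL=\cM^{\otimes a}\otimes\cN$, where $\cM:=\cO(D+F)$ is very ample and $\cN:=\cO((b-a)D)$ is spanned. The only special line is $E$. So Sections 2 and 3 apply with $m=a$, and give $N'_r=N_r=T^E_r$. Comparing Propositions (3.4) and (4.5), we obtain
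$$\sum_{j=0}^r\Bigl(\varphi_j(e)-[t^j](1-\Psi_{a,e})\Bigr)\,T_{r-j}(\cL_{a,b})=0$$
for all large $b$.

Now, $\log T(\cL)$ is linear in the Chern numbers, and $\cL_{a,b}^2=eb^2+2ab$. Hence $T_i(\cL_{a,b})$ is a polynomial in $b$ of degree exactly $2i$, with leading term $(3eb^2)^i/i!$. These polynomials are linearly independent, so (5.1) holds. Thus Theorem (1.1) is proved.

Corollary (1.2)(1) follows at once. Indeed, for $r\le a$ every correction vanishes. For $r=a+1$, the total correction is the sum of the positive numbers $\binom{a+e_E}{a+1}$ over the special lines with $a_E=a$.

\medbreak
We turn to Theorem (1.3). The surface $S_0$ is smooth with Picard number 1 by Shioda's theorem \cite[Thm.~4.1]{Sh}, as $d$ is a prime at least 5. The surface $S_1$ has Picard number 1 by the Noether--Lefschetz theorem. In particular, neither contains a line.

Let $\mathcal U$ be the space of smooth surfaces of degree $d$ containing no line. For each of them, $Y$ is the space of surfaces of degree $m$. In $\mathcal U\times Y$, let $\mathcal V$ be the closure of the set of pairs whose intersection is an $r$-nodal curve.

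Every component of $\mathcal V$ has codimension at most $r$. On the other hand, each fiber $\mathcal V_S$ consists of curves that are nonreduced or have $\delta\ge r$. So it has codimension at least $2m=r$ by Proposition (2.3) and Lemma (2.4)(1). Hence $\mathcal V$ and its fibers have pure codimension $r$. Moreover, $N_r(S)$ is the degree of the $r$-nodal part of $\mathcal V_S$ by \cite[Lem.~(4.7)]{KP}.

We now exhibit a component of $\mathcal V_{S_0}$ whose general member is not nodal. The section $w=0$ of $S_0$ is a smooth plane curve. Given a point $p$ on it, choose linear forms $\lambda,\lambda'$ in $x,y,z$ such that $\lambda=0$ is the tangent line at $p$ and $\lambda=\lambda'=0$ defines $p$. Let $\Lambda_p\subset Y$ be the linear space of forms in the ideal $(\lambda,\lambda'^2)$. It has codimension $2m+1$, and its only base point on $S_0$ is $p$. So the $\Lambda_p$ are distinct, and their union $\Lambda$ has codimension $2m$.

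On $S_0$ at $p$, the functions $\lambda'$ and $w$ are local coordinates, and $(\lambda,\lambda'^2)=(w^d,\lambda'^2)$. Hence a general $\Phi\in\Lambda_p$ cuts out a curve with an $A_{d-1}$ singularity at $p$. By Bertini's theorem, the curve is smooth elsewhere.

The surface $\Phi=0$ is smooth at $p$. Fix it, and vary $S_0$. The Tjurina scheme of the singularity has length $d-1$, so it is independent for the forms of degree $d$. Hence the resulting deformation of the singularity is versal. Since $2r<d$, it includes curves with exactly $r$ nodes. Thus $\Lambda\subset\mathcal V_{S_0}$.

Finally, let $B\subset Y$ be a general linear space of dimension $r$. The map
$$\mathcal V\cap(\mathcal U\times B)\to\mathcal U$$
is finite over a neighborhood of $S_0$, and every component of its source has dimension at least $\dim\mathcal U$. So it is open there, and its general fiber has at least as many points as its fiber over $S_0$. The general fiber has $N_r(S_1)$ points. The fiber over $S_0$ contains $N_r(S_0)$ nodal curves and at least one nonnodal curve from $\Lambda$. Thus Theorem (1.3) is proved.

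\section{The Abramovich--Bertram formula}

For $e=2$, the correction can be identified with a term in a known formula, and doing so proves Corollary (1.2)(2).

Fix $a\ge3$ and $r<2a$. On $\FF_2$, take $\cL=\cL_{a,b}$ with $b$ large. Deform $\FF_2$ to $\PP^1\times\PP^1$; then $\cL$ deforms to $\cO(b,a+b)$. By \cite{KST}, the number of $r$-nodal curves there is $T_r(\cL)$. The formula of Abramovich and Bertram \cite{AB}, extended to every genus by Vakil \cite[\S8.3]{V}, expresses this number as
$$\sum_{i\ge0}\binom{a+2i}{i}\,N'_{r-i(a+i)}\bigl(\cL(-iE)\bigr).$$
The formula concerns irreducible curves. But $b$ is large, so all the curves counted here are irreducible.

Since $r<2a$, only the terms with $i\le1$ occur. The term with $i=1$ is equal to $(a+2)\,T_{r-a-1}(\cL(-E))$, again by \cite{KST}. The term with $i=0$ is given by Theorem (1.1). Comparing, we obtain
\begin{equation}\tag{6.1}
\Psi_{a,2}\equiv(a+2)\,t^{a+1}\,T(\cL(-E))/T(\cL)\pmod{t^{2a}}.
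\end{equation}

On any surface, twisting by a $(-2)$-line $E$ with $\cL\cdot E=a$ lowers $\cL^2$ by $2a+2$, and leaves the other three Chern numbers unchanged. So the quotient in (6.1) is the same on every surface. Substituting (6.1) into Theorem (1.1) yields Corollary (1.2)(2).

The congruence (6.1) also provides a check on Sections 3 to 5, because $e=2$ lies outside the range $e\ge r$ in which the corrections were computed. Its right side begins
$$(a+2)\,t^{a+1}\bigl(1-6(a+1)\,t+\cdots\bigr).$$
On the other hand, by (4.4), the coefficient of $t^{a+1}$ in $\Psi_{a,2}$ is $a+2$, and that of $t^{a+2}$ is
$$(a+3)+11(a+2)-1-12\binom{a+3}{2}=-6(a+1)(a+2).$$
The two computations agree.

\end{document}
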